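\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Mori Dream Spaces and redundant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

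\begin{abstract}
We give a short proof of He's criterion for the blow-up of
$\PP(a,b,c,d_1,\dots,d_{n-2})$ at the identity point not to be a Mori Dream
Space. A monomial substitution maps its Cox ring onto the Cox ring of the
blow-up of $\PP(a,b,c)$. The proof needs neither the negative curve nor the
upper bound on the $d_i$ that the criterion assumes. We also prove the converse.
\end{abstract}

\maketitle

\section{Introduction}

We ask what happens to the Mori Dream Space (MDS) property of $\Bl_p X$ when
weights are added to a weighted projective space $X$. Here and below
$p=[1:\dots:1]$ is the identity of the torus, and all varieties are complex.

Hu and Keel \cite{HK} defined Mori Dream Spaces and characterized them by finite
generation of the Cox ring. For a plane $S=\PP(a,b,c)$, Cutkosky \cite{Cut}
related the geometry of $\Bl_pS$ to the symbolic Rees algebra of a monomial
curve. Goto, Nishida and Watanabe \cite{GNW} found weights for which this
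algebra is not finitely generated. Gonz\'alez and Karu found many more, first in
dimension two \cite{GK16} and then in higher dimensions \cite{GK19}. Zhuang He
showed how to lift examples from planes to every dimension. In the statement,
$\pi:\Bl_pS\to S$ is the blow-up, $e$ is its exceptional curve, and $B$ is the
positive generator of $\Cl(S)$.

\begin{theorem}[{\cite[Thm.~1.1]{He}}]\label{he}
Let $a,b,c$ be pairwise coprime, and put $S=\PP(a,b,c)$ and
$X=\PP(a,b,c,d_1,\dots,d_{n-2})$. Assume that $\Bl_pS$ contains a negative curve
$C\neq e$, and write $C\sim_\Q\lambda\pi^*B-\mu e$. Assume further that
\begin{enumerate}[label={\rm(\roman*)}]
\item $d_i\in\Z_{\geq0}a+\Z_{\geq0}b+\Z_{\geq0}c$ for all $i$;
\item $d_i<abc\mu/\lambda$ for all $i$;
\item $\Bl_pS$ is not a MDS.
\end{enumerate}
Then $\Bl_pX$ is not a MDS either.
\end{theorem}

The proof in \cite[\S\S2--5]{He} intersects $n-2$ closures of subtori in $X$ and
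examines the intersection orbit by orbit. It identifies the intersection with
$S$ by projecting polytopes, and computes cycle classes with a formula of Fulton
and Sturmfels. It then shows that $C$ remains extremal in the Mori cone of
$\Bl_pX$, and restricts a semiample divisor to $\Bl_pS$.

We replace all of these steps by one substitution. Condition (i) says that each
extra coordinate of $X$ has the same degree as some monomial in the coordinates
of $S$. Substituting these monomials for the extra coordinates gives the
following result, which contains Theorem \ref{he}.

\begin{theorem}\label{main}
Let $a,b,c$ be pairwise coprime, and let $d_1,\dots,d_{n-2}$ be any positive
elements of $\Z_{\geq0}a+\Z_{\geq0}b+\Z_{\geq0}c$. Put $S=\PP(a,b,c)$ and
$X=\PP(a,b,c,d_1,\dots,d_{n-2})$. There is a surjection of $\CC$-algebras
\[
\Cox(\Bl_pX)\longrightarrow\Cox(\Bl_pS).
\]
Consequently, if $\Bl_pS$ is not a MDS, then neither is $\Bl_pX$.
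\end{theorem}

Theorem \ref{main} also contains \cite[Thm.~1.2, Cor.~1.3, Cor.~7.1]{He}, and
removes from them the conditions on the width and the bounds on the $d_i$.

\begin{example}
The surface $\Bl_p\PP(7,15,26)$ is not a MDS \cite{GK16}. For these weights,
condition (ii) of Theorem \ref{he} reads $d_i\leq52$; see \cite[Ex.~1.6]{He}.
The semigroup generated by $7,15,26$ contains $0,15,30,45,60,26,41$, which
represent all residues modulo $7$, so it contains every integer $\geq54$. By
Theorem \ref{main}, all of these integers may be used as further weights.
\end{example}

Call weights $q_0,\dots,q_n$ \emph{well-formed} if any $n$ of them have greatest
common divisor $1$. This property persists when a weight is appended, so it
holds for $S$ and $X$ above. A few more lines give the exact relation between
the Cox rings, starting from any dimension.

\begin{theorem}\label{poly}
Let $Y=\PP(q_0,\dots,q_n)$ have well-formed weights, with $n\geq2$. Let $d$ be a
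positive element of the semigroup generated by the $q_i$, and put
$X=\PP(q_0,\dots,q_n,d)$. Then $\Cox(\Bl_pX)$ is a polynomial ring in one
variable over $\Cox(\Bl_pY)$. In particular, $\Bl_pX$ is a MDS if and only if
$\Bl_pY$ is.
\end{theorem}

Appending the $d_i$ one at a time, we obtain:

\begin{corollary}
In the setting of Theorem \ref{main}, $\Bl_pX$ is a MDS if and only if $\Bl_pS$
is.
\end{corollary}

The tools are not new. The description of the Cox ring in Lemma \ref{cox} goes
back to \cite{Cut}; see also \cite[\S6]{Cas} and \cite[Prop.~5.2]{HKL16}. The
closest precedent for our argument is due to Gonz\'alez, Hering, Payne and
S\"u{\ss} \cite[Lem.~4.3]{GHPS}. For points lying in a hyperplane of an ordinary
projective space, they compare the Cox rings of the blown-up space and the
blown-up hyperplane, and so carry non-finite generation to higher dimensions.
Theorem \ref{poly} is a weighted analogue. The coordinate change in its proof was
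used for planes by Hausen, Keicher and Laface \cite[proof of Thm.~1.1]{HKL18},
and similar automorphisms were used for threefolds by Laface and Ugaglia
\cite{LU}. The computation that follows the coordinate change is an elementary
case of the binomial formula for symbolic powers \cite[\S3]{HNTT}. Our
contribution is the observation that this kind of argument proves Theorem
\ref{he} and removes two of its hypotheses. We have not seen this recorded
elsewhere. None of the results in this paragraph is assumed in the proofs.

Section \ref{seccox} writes down the Cox ring, and Section \ref{secproof} proves
Theorems \ref{main} and \ref{he}. The remaining two sections are supplements.
Section \ref{secpoly} proves Theorem \ref{poly}, and Section \ref{secgk} applies
it to the spaces studied in \cite{GK19}.

\section{Cox rings of the blow-ups}\label{seccox}

\begin{notation}
Let $P=\PP(q_0,\dots,q_n)$ have well-formed weights, with $n\geq2$.
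\begin{itemize}[leftmargin=*,label={$\cdot$}]
\item $A=\CC[x_0,\dots,x_n]=\bigoplus_kA_k$ is graded by $\deg x_i=q_i$, and
$D_i\subset P$ is the prime divisor $\{x_i=0\}$.
\item $T=(\CC^*)^{n+1}/\CC^*$ is the open torus of $P$, where $\CC^*$ is embedded
by $s\mapsto(s^{q_0},\dots,s^{q_n})$.
\item $\mm=(x_0-1,\dots,x_n-1)\subset A$ is the ideal of the point
$\one=(1,\dots,1)\in\CC^{n+1}$. We put $\mm^\ell=A$ for $\ell\leq0$. Thus
$f\in\mm^\ell$ if and only if $\ord_\one f\geq\ell$, where $\ord$ denotes order of
vanishing.
\end{itemize}
\end{notation}

We rely on two standard results. In both, sections of a Weil divisor are
regarded as rational functions.

\begin{prop}[{\cite[Prop.~2.9]{HK}; see \cite[\S2]{Cas} for Weil divisors}]
\label{hk}
Let $W$ be a normal projective $\Q$-factorial variety, and suppose that the
classes of Weil divisors $L_1,\dots,L_r$ form a $\Z$-basis of $\Cl(W)$. Then $W$
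is a MDS if and only if
\[
\Cox(W)=\bigoplus_{(k_1,\dots,k_r)\in\Z^r}H^0(W,k_1L_1+\dots+k_rL_r)
\]
is a finitely generated $\CC$-algebra.
\end{prop}

\begin{prop}[{\cite[Ex.~4.1.5, Prop.~5.3.7]{CLS}}]\label{toric}
The class group of the normal projective $\Q$-factorial variety $P$ is $\Z$, with
$D_i$ of class $q_i$. For integers $r_0,\dots,r_n$ with $\sum r_iq_i=k$, one has
$H^0(P,\sum r_iD_i)=x_0^{-r_0}\cdots x_n^{-r_n}A_k$.
\end{prop}

The next lemma is well known. We include its proof for completeness.

\begin{lemma}\label{cox}
Proposition \ref{hk} applies to $\Bl_pP$, and $\Cox(\Bl_pP)$ is isomorphic to
\[
R(P):=\bigoplus_{k,\ell\in\Z}(A_k\cap\mm^\ell)\,t^\ell\ \subseteq\ A[t,t^{-1}].
\]
\end{lemma}

\begin{proof}
Choose integers $r_i$ with $\sum r_iq_i=1$, and put $u=\prod x_i^{r_i}$ and
$H=\sum r_iD_i$. The support of $H$ misses $p$, so we also view $H$ as a divisor
on $\Bl_pP$. Let $E$ be the exceptional divisor. Since $p$ is a smooth point,
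$\Bl_pP$ is normal, projective and $\Q$-factorial, and $H,E$ form a basis of its
class group.

The sections of $kH-\ell E$ are the sections of $kH$ on $P$ that vanish to order
at least $\ell$ at $p$. By Proposition \ref{toric},
\[
H^0(\Bl_pP,kH-\ell E)=\{f/u^k : f\in A_k,\ \ord_p(f/u^k)\geq\ell\}.
\]
Since $u(s^{q_0},\dots,s^{q_n})=s$, the homomorphism $x\mapsto([x],u(x))$ is an
isomorphism $(\CC^*)^{n+1}\to T\times\CC^*$. It sends $\one$ to $(p,1)$. Orders
of vanishing are unchanged by pulling back along $T\times\CC^*\to T$ and by
multiplying by the unit $u^k$. Hence $\ord_p(f/u^k)=\ord_\one f$. So
$f/u^k\mapsto ft^\ell$ identifies the space above with $(A_k\cap\mm^\ell)t^\ell$,
and these identifications respect products.
\end{proof}

\section{Substituting monomials}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\CC[x,y,z]$ and $A'=A[w_1,\dots,w_{n-2}]$ be the graded coordinate rings
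of $S$ and $X$. Let $\mm\subset A$ and $\nn\subset A'$ be the ideals of the points
$(1,1,1)$ and $(1,\dots,1)$. Write $d_i=\alpha_ia+\beta_ib+\gamma_ic$ with
non-negative integer coefficients, and define a homomorphism of $A$-algebras
\[
\rho:A'\to A,\qquad w_i\mapsto x^{\alpha_i}y^{\beta_i}z^{\gamma_i}.
\]
It preserves degrees. It maps $\nn$ into $\mm$, because
$(\rho f)(1,1,1)=f(1,\dots,1)$. Therefore
\[
\rho(A'_k\cap\nn^\ell)\subseteq A_k\cap\mm^\ell\qquad\text{for all }k,\ell\in\Z.
\]
Equality holds, because $A_k\cap\mm^\ell$ is contained in $A'_k\cap\nn^\ell$ and
$\rho$ is the identity on it. Setting $\rho(t)=t$, we get a surjection of
$\CC$-algebras $R(X)\to R(S)$. By Lemma \ref{cox}, this is a surjection
$\Cox(\Bl_pX)\to\Cox(\Bl_pS)$. A quotient of a finitely generated algebra is
finitely generated, so the last assertion follows from Proposition \ref{hk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{he}]
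Apply Theorem \ref{main}, using (i) and (iii).
\end{proof}

\begin{remark}
Geometrically, $\rho$ is restriction to the surface in $X$ cut out by the
equations $w_i=x^{\alpha_i}y^{\beta_i}z^{\gamma_i}$. This is the copy of $S$
constructed in \cite{He}. There, the curve $C$ and the bound (ii) serve to match
the nef cones of $\Bl_pX$ and $\Bl_pS$. We do not need to compare these cones,
because every section on $\Bl_pS$ extends to $\Bl_pX$: one simply keeps the same
polynomial.
\end{remark}

\begin{remark}
The semigroup condition cannot be dropped. On $\PP(a,b,c,1)$, the automorphism
$[x:y:z:w]\mapsto[x-w^a:y-w^b:z-w^c:w]$ moves $p$ to the smooth torus-fixed point
$[0:0:0:1]$. So $\Bl_p\PP(a,b,c,1)$ is toric, and hence a MDS, for all pairwise
coprime $a,b,c$.
\end{remark}

\section{Adjoining one redundant weight}\label{secpoly}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $A$ and $A'=A[w]$ be the graded coordinate rings of $Y$ and $X$, and let
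$\mm$ and $\nn$ be the ideals of the points with all coordinates $1$. Choose a
monomial $M\in A_d$ with coefficient $1$, and put $v=w-M$. Then $A'=A[v]$, and
$v$ is homogeneous of degree $d$. Since $M-1\in\mm$, we have
\[
\nn=(x_0-1,\dots,x_n-1,v).
\]
Write $F\in A'$ uniquely as $\sum_{j\geq0}f_jv^j$ with $f_j\in A$. Comparing
degrees, and expanding in the independent variables $x_0-1,\dots,x_n-1,v$, we see
that
\[
F\in A'_k\cap\nn^\ell\iff f_j\in A_{k-jd}\cap\mm^{\ell-j}\ \text{ for all }j.
\]
Since $Ft^\ell=\sum_j(f_jt^{\ell-j})(vt)^j$, it follows that
\[
R(X)=\bigoplus_{j\geq0}R(Y)\,(vt)^j.
\]
Thus $R(X)$ is the polynomial ring in $vt$ over $R(Y)$, and it is finitely
generated exactly when $R(Y)$ is. Lemma \ref{cox} and Proposition \ref{hk}
finish the proof.
\end{proof}

\section{Application to the examples of Gonz\'alez and Karu}\label{secgk}

\begin{example}
By \cite[\S2.2]{GK19}, $\Bl_p\PP(17,20,18,27)$ is not a MDS. By Theorem
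\ref{poly}, neither is $\Bl_p\PP(17,20,18,27,d_1,\dots,d_r)$, for any positive
$d_i$ in the semigroup generated by $17,18,20,27$. These four numbers are all
less than $2\cdot17$, so no three elements generate the semigroup. Hence these
spaces lie outside the scope of Theorem \ref{he}.
\end{example}

\begin{example}
Gonz\'alez and Karu note in \cite[\S2.2]{GK19} that their criterion does not
apply to $\PP(7,18,5,25)$. Its blow-up is in fact a MDS. Since $25=7+18$, Theorem
\ref{poly} reduces the claim to $\PP(7,18,5)$. Cutkosky \cite{Cut} proved that
$\Bl_p\PP(a,b,c)$ is a MDS whenever $a,b,c$ are pairwise coprime and
$(a+b+c)^2>abc$. Here the inequality is $900>630$.
\end{example}

\end{document}
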